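\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,geometry}
\numberwithin{equation}{section}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\rD}{{\rm D}}
\newcommand{\re}{{\rm e}}
\newcommand{\rw}{{\rm w}}
\newcommand{\ee}{\varepsilon}
\newcommand{\inte}{{\rm int}\,}
\newcommand{\myStep}[2]{\medskip\noindent{\bf Step #1} --- #2\\}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}[definition]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title{Robust chaos and period-adding at grazing bifurcations.}
\author{Claude}
\date{Autonomous unpublished manuscript}

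\begin{document}
\maketitle

\begin{abstract}
A grazing bifurcation occurs when a periodic motion of a mechanical system first touches a rigid obstacle. In the 1990s, calculations with truncated and one-dimensional maps led to the prediction that, when an attractor survives this event, its nature is decided by the leading Floquet multiplier $\lambda$ alone: period-adding if $\lambda < \frac14$, period-adding alternating with chaos if $\frac14 < \lambda < \frac23$, and uninterrupted chaos if $\lambda > \frac23$. In this paper we prove the prediction for the impacting system itself, with any number of degrees of freedom and with no terms discarded. If $\lambda > \frac23$, then at every parameter value just past grazing almost every nearby orbit converges to a single chaotic attractor, which carries a physical measure with exponentially mixing impacts. If $\lambda \le \frac23$, we determine the fate of almost every nearby orbit for all parameter values outside transition zones of vanishing relative width. The proofs combine an invariant cone, an explicit metric for Nordmark's limit map, and norms that remain useful as the return map collapses to one dimension. We also give conditions under which no local attractor exists. For forced one-degree-of-freedom oscillators the two alternatives account for every generic grazing bifurcation of a stable periodic motion.
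\end{abstract}

\section{Introduction}
\label{sec:intro}

Gears rattle, rotors strike their housings, and the tips of atomic force microscopes tap their samples. Such systems are commonly modelled by ODEs for the free motion, together with a reset law that is applied at each impact \cite{DiBu08}. As a parameter is varied, a stable periodic motion may grow until it touches the obstacle with zero velocity. This is a {\em grazing bifurcation}, and the basic question is what the system does next.

Nordmark \cite{No91} found that the Poincar\'e map near grazing has a square-root singularity. Its leading-order truncation is known as the Nordmark map. Studies of this map by Chin {\em et al.}~\cite{ChOt94}, and of its one-dimensional version by Nusse {\em et al.}~\cite{NuOt94}, revealed cascades of periodic windows, and immediate jumps to chaos. Fredriksson and Nordmark \cite{FrNo97} gave a sign condition for the stability of the grazing orbit in systems with many degrees of freedom. Nordmark \cite{No97} rescaled the dynamics from one impact to the next, and obtained a universal one-dimensional limit map. The resulting picture is described in \cite{DiBu08}. If the sign condition holds, and $\lambda \in (0,1)$ is the leading multiplier of the grazing orbit, then beyond grazing one expects
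\begin{itemize}
\item overlapping windows of stable periodic solutions, if $\lambda < \frac14$;
\item periodic windows alternating with intervals of chaos, if $\frac14 < \lambda < \frac23$;
\item {\em robust chaos}, meaning chaos with no periodic windows, if $\lambda > \frac23$.
\end{itemize}

The rigorous support for this picture has come from simplified maps. Li {\em et al.}~\cite{LiCh16} established statistical properties of the limit map. For the truncated planar map, in certain parameter regions, Li {\em et al.}~\cite{LiCh17} constructed a Sinai--Ruelle--Bowen measure and Miao {\em et al.}~\cite{MiLi19} constructed a chaotic attractor. Truncation needs justifying, because the Nordmark map can miss attractors of the system that it approximates \cite{SiAv20}, and because arbitrarily small terms might open narrow periodic windows.

For the impacting system itself, the known theorems concern particular invariant sets. Nordmark \cite{No01} derived existence conditions for periodic solutions. Simpson and Ghosh \cite{SiGh26} proved that his conditions for single-impact solutions are sufficient, and unfolded the resonant cases in which these solutions can be born stable. Kryzhevich \cite{Kr11} gave conditions for a horseshoe. Away from resonance all of these sets are born unstable, so they do not tell us where a typical orbit goes.

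Here we determine where a typical orbit goes. We prove that all three scenarios occur as predicted, for nonlinear impacting systems with any number of degrees of freedom. The conclusions apply to Lebesgue-almost every point of a neighbourhood that does not shrink with the parameter. For $\lambda > \frac23$ no parameter value is excluded. For $\lambda \le \frac23$ we exclude thin zones about the ends of the windows. To our knowledge, none of the three scenarios has previously been proved in this sense for the untruncated system. We also prove a converse, which for one degree of freedom shows that in every other generic case almost every orbit leaves the neighbourhood.

The main difficulty is that the limit is singular. As the bifurcation is approached, the time between impacts diverges, and the return map acquires ever more branches while collapsing onto a line. Its derivative is unbounded, and its slowest impacts are not described by the limit map at all. We use norms modelled on those of Demers and Liverani \cite{DeLi08}, in a perturbation argument of the type introduced by Keller and Liverani \cite{KeLi99}. Their theorems are not invoked; the estimates that we need are proved directly. A comparable collapse was treated geometrically by Del Magno {\em et al.}~\cite{DeLo15} for polygonal billiards, under a condition on the orbits of the discontinuities. We cannot impose such a condition, as we wish to cover every parameter value.

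We state the results in \S\ref{sec:results} and apply them to a linear oscillator in \S\ref{sec:example}. The return map is analysed in \S\ref{sec:return}, the three theorems on attractors are proved in \S\ref{sec:attractor}, and the converse is proved in \S\ref{sec:escape}. Remaining problems are discussed in \S\ref{sec:conc}.

\section{Main results}
\label{sec:results}

\subsection{Impacting hybrid systems with many degrees of freedom}

Let $d \ge 2$, and consider
\begin{equation}
\dot{x} = y, \qquad \dot{y} = F(x,y,z;\mu), \qquad \dot{z} = Z(x,y,z;\mu), \qquad \text{for $x \le 0$}.
\label{eq:f}
\end{equation}
Here $x$ is the displacement from the obstacle, $\mu \in \mathbb{R}$ is a parameter, and $z$ consists of the remaining $d-1$ variables, some of which may be angles. Impacts are modelled by
\begin{equation}
(y,z) \mapsto R(y,z;\mu) = \big( -y \Phi(y,z;\mu),\, z + y \Psi(y,z;\mu) \big), \qquad \text{if $x = 0$ and $y > 0$},
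\label{eq:R}
\end{equation}
where $\Phi > 0$. We assume that $F$, $Z$, $\Phi$, and $\Psi$ are $C^5$. A periodically forced system with $n$ degrees of freedom has $d = 2n$. The class studied in \cite{SiGh26} is the case in which $d = 2$, $z$ is the phase of the forcing, and $Z = \omega$ is its frequency.

\subsection{Grazing and the Poincar\'e map}

Suppose that at $\mu = 0$ the ODEs have a periodic solution that lies in $x < 0$ except for one point. We place this point at the origin and assume $\gamma = -F(0,0,0;0) > 0$. Extend the ODEs smoothly into $x > 0$, and use $u = (x,z) \in \mathbb{R}^d$ as coordinates on the section $y = 0$ near the origin. The {\em global map} $G(u;\mu)$ is the return map to this section with impacts ignored. Let $A = \rD G(0;0)$.

\begin{assumption}
All eigenvalues of $A$ have modulus less than $1$, and the resulting fixed point $u^*(\mu) = (x^*(\mu),z^*(\mu))$ of $G$ satisfies $\frac{d x^*}{d \mu}(0) \ne 0$.
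\label{ass:grazing}
\end{assumption}

This assumption is made throughout the paper. We reparametrise so that $x^*(\mu) = \mu$. The non-impacting periodic solution then exists for $\mu < 0$.

As usual \cite{No91,DiBu08}, an impact is represented by the virtual point, with $x > 0$, at which the incoming orbit would have reached the section had the obstacle been absent. We call points with $x > 0$ {\em impacts}. Their impact velocity is $\sqrt{2 \gamma x}$ to leading order. The following form of the Poincar\'e map is standard, and is derived in Appendix \ref{app:map}. It is exact.

\begin{lemma}
Near $(u;\mu) = (0;0)$, the Poincar\'e map of \eqref{eq:f}--\eqref{eq:R} is
\begin{equation}
P(u;\mu) = \begin{cases} G(u;\mu), & x \le 0, \\ G(u;\mu) + \sqrt{x} \, w(\sqrt{x},z;\mu), & x \ge 0, \end{cases}
\label{eq:P}
\end{equation}
where $G$ and $w$ are $C^2$, and $\rD P$ is invertible wherever $x \ne 0$. Moreover,
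\begin{equation}
w_0 = w(0,0;0) = \sqrt{2 \gamma} \, A \begin{bmatrix} 0 \\ \Psi - \frac{1+\Phi}{\gamma} Z \end{bmatrix},
\label{eq:w0}
\end{equation}
with $\Phi$, $\Psi$, and $Z$ evaluated at the grazing point.
\label{le:P}
\end{lemma}

In particular, $P$ is continuous, and preimages under $P$ of null sets are null. From now on we usually omit $\mu$ from the notation.

\subsection{Confinement of orbits}

For $\xi \in \mathbb{R}^d$ let $m(\xi) = -\xi_1$, and define
\begin{equation}
h_k = m \big( A^{k-1} w_0 \big), \qquad k \ge 1.
\label{eq:hk}
\end{equation}
To leading order, an impact at depth $x$ pushes the orbit away from the obstacle by $h_k \sqrt{x}$ on the $k^{\rm th}$ subsequent loop. The next assumption is a non-degenerate form of the sign condition of \cite{FrNo97}. It is an open condition on the system.

\begin{assumption}
The matrix $A$ has a simple eigenvalue $\lambda \in (0,1)$, and its other eigenvalues have smaller modulus. Also $h_k > 0$ for all $k \ge 1$, and $h = \lim_{k \to \infty} \lambda^{-k} h_k > 0$.
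\label{ass:sign}
\end{assumption}

\begin{proposition}
Suppose Assumption \ref{ass:sign} holds. There exist a neighbourhood $U$ of $0$ and $C > 0$ such that $\limsup_{n \to \infty} |P^n(u)| \le C \sqrt{|\mu|}$ for all $u \in U$ and all sufficiently small $|\mu|$. If $\mu \le 0$, then $P^n(u) \to u^*(\mu)$.
\label{pr:trap}
\end{proposition}

\subsection{Robust chaos and period-adding}

In this subsection $U$ is the neighbourhood of Proposition \ref{pr:trap}.

\begin{definition}
We say that $P$ is {\em chaotic on $U$} if it has an ergodic, non-atomic, invariant probability measure $\nu$ with the following properties.
\begin{enumerate}
\item[(i)] For Lebesgue-almost every $u \in U$, the $\omega$-limit set of $u$ is the support of $\nu$, and $\frac{1}{n} \sum_{i=0}^{n-1} \varphi(P^i(u)) \to \int \varphi \, d\nu$ for every continuous function $\varphi$.
\item[(ii)] Every $u \in U$ whose orbit avoids $x = 0$ satisfies $\liminf_{n \to \infty} \frac{1}{n} \ln \| \rD P^n(u) \| > 0$.
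\item[(iii)] The map from one impact to the next, with the normalised restriction of $\nu$ to $x > 0$, has exponential decay of correlations for Lipschitz functions.
\end{enumerate}
\label{df:chaos}
\end{definition}

By (i), $\nu$ is a physical measure, and no other attractor captures a positive volume of $U$.

\begin{theorem}[robust chaos]
Suppose Assumption \ref{ass:sign} holds with $\lambda > \frac23$. Then there exists $\mu_0 > 0$ such that $P$ is chaotic on $U$ for every $\mu \in (0,\mu_0)$.
\label{th:chaos}
\end{theorem}

Following \cite{ChOt94,SiGh26}, a {\em $k$-loop MPS} (maximal periodic solution) is a period-$k$ orbit of $P$ that contains exactly one impact. For $k \ge 1$ define the {\em window} $W_k = (\mu_k^-,\mu_k^+)$, where
\begin{equation}
\mu_k^- = \tfrac34 h^2 \lambda^{2k}, \qquad \mu_k^+ = (1-\lambda) h^2 \lambda^{2k-2}.
\label{eq:windows}
\end{equation}

\begin{theorem}[period-adding]
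Suppose Assumption \ref{ass:sign} holds with $\lambda \le \frac23$, and let $\ee > 0$. Then there exists $\mu_0 > 0$ such that the following holds for every $\mu \in (0,\mu_0)$ that satisfies $|\mu/\mu_k^\pm - 1| \ge \ee$ for all $k$ and both signs.
\begin{enumerate}
\item[(a)] If $\mu$ belongs to no window, then $P$ is chaotic on $U$.
\item[(b)] Otherwise, $P$ has an asymptotically stable $k$-loop MPS for each $k$ with $\mu \in W_k$, and the orbit of Lebesgue-almost every $u \in U$ converges to one of these.
\end{enumerate}
\label{th:adding}
\end{theorem}

If $\lambda < \frac14$, consecutive windows overlap and no three windows meet. So case (a) does not arise, and there are one or two attractors. If $\frac14 < \lambda < \frac23$, the windows are separated by gaps, and the two cases alternate infinitely often as $\mu \to 0$. Since $\ee$ is arbitrary, the chaotic values of $\mu$ then have asymptotic density
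\[
\frac{\ln 3 - \ln (4 - 4\lambda)}{2 \ln (1/\lambda)}
\]
on a logarithmic scale.

The statistics of the chaos are universal. For $c > 0$ and $j \in \mathbb{Z}$, let
\begin{equation}
c_j = c \lambda^j, \qquad g_j(t) = 1 - c_j \sqrt{t}, \qquad D_j = \big\{ t \in (0,1] \,\big|\, \lambda \le c_j \sqrt{t} < 1 \big\}.
\label{eq:g}
\end{equation}
Define $g : (0,1] \to (0,1-\lambda]$ by $g = g_j$ on $D_j$. Up to the choice of coordinate, this is the limit map of \cite{No97}.

\begin{theorem}[distribution of impacts]
Let $\mu \to 0$ along a sequence covered by Theorem \ref{th:chaos}, or by Theorem \ref{th:adding}(a) with $\ee$ fixed. Suppose $h \lambda^{k_0}/\sqrt{\mu} \to c > 0$ for some integers $k_0 = k_0(\mu)$. Then the distribution of $x/\mu$ under $\nu$, conditioned on $x > 0$, converges weakly to the unique absolutely continuous invariant probability measure of $g$.
\label{th:stats}
\end{theorem}

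\subsection{Grazing bifurcations with no local attractor}

\begin{theorem}[escape]
Suppose one of the following holds.
\begin{enumerate}
\item[(a)] There exists $q \ge 1$ such that $h_1,\ldots,h_q$ are non-zero and, for every $\xi \ne 0$, at least one of $\xi, A \xi, \ldots, A^{q-1} \xi$ has positive first component.
\item[(b)] Assumption \ref{ass:sign} holds with the signs of $h$ and all $h_k$ reversed.
\end{enumerate}
Then there exist a neighbourhood $U$ of $0$ and $\mu_0 > 0$ such that, for every $\mu \in (0,\mu_0)$, the orbit of Lebesgue-almost every $u \in U$ leaves $U$.
\label{th:escape}
\end{theorem}

\begin{remark}
Condition (a) is typical of systems whose modes are all underdamped. Specifically, it holds if $A$ has no positive eigenvalue, no real or complex eigenvector of $A$ has first component zero, and no $h_k$ is zero. Indeed, the closed convex cone $\{ \xi \mid m(A^i \xi) \ge 0 \text{ for all } i \ge 0 \}$ is then invariant and contains no line. Were it non-trivial, Brouwer's theorem would give an eigenvector in it with a positive eigenvalue, as $A$ is invertible. So the cone is $\{0\}$, and $q$ exists by compactness of the unit sphere.
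\label{re:under}
\end{remark}

Now let $d = 2$ and $Z = \omega > 0$. As in \cite{SiGh26}, write $\tau$, $\delta$, and $a_{12}$ for the trace, determinant, and $(1,2)$-entry of $A$, and let $\alpha = 1 + \Phi - \gamma \Psi/\omega$ at the grazing point.

\begin{corollary}[one degree of freedom]
Suppose $\delta > 0$, $a_{12} \alpha \ne 0$, $\tau \ne 2 \sqrt{\delta}$, and $\tau \ne 2 \sqrt{\delta} \cos \frac{\pi}{p}$ for $p = \frac32$ and all integers $p \ge 2$. If $\tau > 2 \sqrt{\delta}$ and $a_{12} \alpha > 0$, then Assumption \ref{ass:sign} holds with
\begin{equation}
\lambda = \tfrac12 \Big( \tau + \sqrt{\tau^2 - 4 \delta} \Big), \qquad h = \frac{\sqrt{2} \, a_{12} \alpha \omega}{\sqrt{\gamma (\tau^2 - 4 \delta)}}.
\label{eq:h2d}
\end{equation}
In all other cases the conclusion of Theorem \ref{th:escape} holds.
\label{co:2d}
\end{corollary}

The excluded cases with $a_{12} = 0$, or with integer $p$, are the resonances unfolded in \cite{SiGh26}.

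\section{A harmonically forced linear oscillator}
\label{sec:example}

The standard example is
\begin{equation}
\ddot{x} + 2 \zeta \dot{x} + x + 1 = \mathcal{A} \cos(\omega t), \qquad \dot{x} \mapsto -\epsilon \dot{x} \text{ at $x = 0$},
\label{eq:osc}
\end{equation}
with damping ratio $\zeta > 0$ and coefficient of restitution $\epsilon \in (0,1]$. Let $\mathcal{A}_{\rm graz} = \sqrt{(1-\omega^2)^2 + 4 \zeta^2 \omega^2}$ and $\mu = \mathcal{A}/\mathcal{A}_{\rm graz} - 1$. With a suitable origin for the phase $z$, the periodic solution of the ODE is $x = -1 + (1+\mu) \cos z$. Hence $\gamma = \omega^2$ and $\alpha = 1 + \epsilon$. At $\mu = 0$, a point $(x,z)$ of the section differs from this solution, in position and velocity, by $(x,\omega z)$ to first order. Therefore
\[
A = \begin{bmatrix} 1 & 0 \\ 0 & \omega^{-1} \end{bmatrix}
\exp \left( \frac{2 \pi}{\omega} \begin{bmatrix} 0 & 1 \\ -1 & -2 \zeta \end{bmatrix} \right)
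\begin{bmatrix} 1 & 0 \\ 0 & \omega \end{bmatrix}.
\]

\subsection{The overdamped case}

If $\zeta > 1$, then $A$ has distinct positive eigenvalues and $a_{12} = \frac{\omega \sqrt{\tau^2 - 4 \delta}}{2 \sqrt{\zeta^2 - 1}} > 0$. So Assumption \ref{ass:sign} holds, with
\[
\lambda = \exp \left( -\frac{2 \pi}{\omega} \Big( \zeta - \sqrt{\zeta^2-1} \Big) \right), \qquad h = \frac{(1+\epsilon) \omega}{\sqrt{2 (\zeta^2-1)}}.
\]
For example, $\zeta = \frac54$ gives $\lambda = \re^{-\pi/\omega}$. If $\omega > \pi/\ln \frac32 \approx 7.748$, the oscillator has a chaotic attractor at every amplitude in some interval to the right of $\mathcal{A}_{\rm graz}$. If $\omega < \pi/\ln 4 \approx 2.266$, it has overlapping periodic windows. At frequencies in between, windows and chaos alternate.

\subsection{The underdamped case}

If $\zeta < 1$, the eigenvalues of $A$ have arguments $\pm 2 \pi \omega_1/\omega$, where $\omega_1 = \sqrt{1-\zeta^2}$. By Corollary \ref{co:2d}, no local attractor is created, except possibly when the distance from $\omega_1/\omega$ to the nearest integer is $0$, $\frac13$, or $\frac{1}{2p}$ for an integer $p \ge 1$. Thus, at other frequencies, the chaotic attractors seen numerically just after grazing, as in \cite{SiGh26}, cannot shrink to the grazing orbit as $\mu \to 0$.

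\section{Calculations for the return map}
\label{sec:return}

In Sections \ref{sec:return} and \ref{sec:attractor} we suppose that Assumption \ref{ass:sign} holds. Unless stated otherwise, constants $C$ and those implicit in $\cO(\cdot)$ are independent of $\mu$, of the number of loops $k$, and of the points, curves, and functions under consideration. We write $a \asymp b$ if $a = \cO(b)$ and $b = \cO(a)$. Note that $h_k \asymp \lambda^k$.

\subsection{An invariant cone}
\label{sub:cone}

Since $h \ne 0$, there is an eigenvector $e$ for $\lambda$ with $m(e) = 1$, and
\begin{equation}
\lambda^{-k} A^{k-1} w_0 \to h e, \qquad \text{as $k \to \infty$}.
\label{eq:dominant}
\end{equation}
Write $\xi = \beta e + \xi^\perp$, where $\xi^\perp$ lies in the complementary invariant subspace. Choose a norm on this subspace for which $|A \xi^\perp| \le \lambda' |\xi^\perp|$, where $0 < \lambda' < \lambda$, and set $|\xi| = |\beta| + |\xi^\perp|$. Then $\|A\| = \lambda$.

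\begin{lemma}
There exist closed convex cones $K$ and $K'$ such that $K' \setminus \{0\} \subset \inte K$, $A(K \setminus \{0\}) \subset \inte K'$, both $e$ and $w_0$ belong to $\inte K'$, and $m > 0$ on $K \setminus \{0\}$.
\label{le:cone}
\end{lemma}

\begin{proof}
The function $\ell(\xi) = \inf_{k \ge 0} \lambda^{-k} m(A^k \xi)$ is continuous, concave, and positively homogeneous. It satisfies $\ell \le m$, $\ell(A \xi) \ge \lambda \ell(\xi)$, $\ell(\beta e) = \beta$, and $\ell(w_0) > 0$. For $\kappa > 0$, the set $K_\kappa = \{ \xi \mid \ell(\xi) \ge \kappa |\xi^\perp| \}$ is a closed convex cone, and $\ell > 0$ on $K_\kappa \setminus \{0\}$. Choose $\kappa' > 0$ with $\ell(w_0) > \kappa' |w_0^\perp|$, then $\kappa \in (\kappa' \lambda'/\lambda, \kappa')$, and let $K = K_\kappa$ and $K' = K_{\kappa'}$. For $\xi \in K \setminus \{0\}$,
\[
\ell(A \xi) \ge \lambda \ell(\xi) > \frac{\kappa' \lambda'}{\kappa} \ell(\xi) \ge \kappa' |A \xi^\perp|,
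\]
so $A \xi \in \inte K'$. The other properties are immediate.
\end{proof}

By compactness, $m(\xi) \asymp |\xi|$ on $K$. Also there is a ball $\cB$ about $0$ on which, for small $|\mu|$, we have $\|\rD G\| \le \lambda'' < 1$, $\rD G(u) K \subset K'$, $w \in K'$, and $m(w) \ge h_1/2$, and for which $G(\cB) \subset \cB$. Integrating $\rD G$ along a segment gives, for $u, \bar{u} \in \cB$,
\begin{equation}
u - \bar{u} \in K \quad \Longrightarrow \quad G(u) - G(\bar{u}) \in K' \text{ and } P(u) - G(\bar{u}) \in K'.
\label{eq:compare}
\end{equation}

\begin{proof}[Proof of Proposition \ref{pr:trap}]
Let $u_n = P^n(u)$, $\bar{u}_n = G^n(u)$, and $\Delta_n = u_n - \bar{u}_n$. While the orbit remains in $\cB$ we have $\Delta_n \in K'$, by \eqref{eq:compare}. The first components satisfy
\begin{equation}
x_n = \bar{x}_n - m(\Delta_n).
\label{eq:xn}
\end{equation}
If $x_n \le 0$, then $|\Delta_{n+1}| \le \lambda'' |\Delta_n|$. If $x_n > 0$, then $x_n$ and $m(\Delta_n)$ are both at most $\bar{x}_n$, so $|\Delta_{n+1}| \le C |\bar{u}_n|^{1/2}$. Since $|\bar{u}_n| \le |u| + 2 |u^*|$, the orbit never leaves $\cB$ if $U$ and $|\mu|$ are small. Since $\bar{u}_n \to u^* = \cO(\mu)$, the stated bound follows, and this settles the case $\mu = 0$. If $\mu < 0$, then $x_n \le \bar{x}_n < 0$ for large $n$, so $u_n \to u^*$.
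\end{proof}

Now suppose $\mu > 0$. Then $P(u^*) \ne u^*$, so no orbit converges to $u^*$. Hence every orbit from $U$ has infinitely many impacts, and $\Delta_n \not\to 0$. As $\Delta_n \in K'$ and $\bar{u}_n \to u^*$, for some $n$ we have $u_n - u^* = \Delta_n + (\bar{u}_n - u^*) \in K$. By \eqref{eq:compare} with $\bar{u} = u^*$, this persists for all larger $n$. Thus {\em all but finitely many impacts of each orbit from $U$ lie in $u^* + \mu \Omega$}, where
\[
\Omega = \{ \xi \in K \mid m(\xi) < 1 \}.
\]
The set $\Omega$ is bounded, convex, and independent of $\mu$. We write $v(\xi) = 1 - m(\xi)$, so that the point $u^* + \mu \xi$ has $x = \mu v(\xi)$.

\subsection{Iterates of the global map}

Suppose $|u - u^*| = \cO(\sqrt{\mu})$. Then $\rD G(G^i(u)) = A + \cO \big( \mu + \sqrt{\mu} (\lambda'')^i \big)$, and the first $\mu^{-1/2}$ of these errors have sum $\cO(\sqrt{\mu})$. Since $\|A\| = \lambda$, the chain rule gives
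\begin{equation}
\rD G^k(u) = A^k + \cO \big( \sqrt{\mu} \lambda^k \big), \qquad
\rD^2 G^k(u) = \cO \Big( \sum_{i < k} \lambda^{k-i} \lambda^{2i} \Big) = \cO \big( \lambda^k \big),
\label{eq:Gk}
\end{equation}
for $k \le \mu^{-1/2}$. For $\xi \in \Omega$ and $1 \le k \le \mu^{-1/2}$, define
\[
T_k(\xi) = \frac{1}{\mu} \Big( G^{k-1} \big( P(u^* + \mu \xi) \big) - u^* \Big), \qquad r_k = \sqrt{\mu} \, \lambda^{-k}.
\]
By \eqref{eq:compare}, $T_k(\xi) \in K'$. With $s = \sqrt{\mu v(\xi)}$, at $u^* + \mu \xi$ we have $P = u^* + s w_0 + \cO(\mu)$ and $2 s \, \rD P = -w_0 m + \cO(\sqrt{\mu})$, where $m$ is regarded as a row vector. So by \eqref{eq:Gk},
\begin{equation}
T_k(\xi) = \frac{s}{\mu} A^{k-1} w_0 + \cO \big( \lambda^k \big), \qquad
\rD T_k(\xi) = \frac{-A^{k-1} w_0 m + \cO \big( \sqrt{\mu} \lambda^k \big)}{2 s}.
\label{eq:Tk}
\end{equation}

Let $k(\xi)$ be the smallest $k$ with $m(T_k(\xi)) < 1$. The map from one impact to the next is
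\[
T : \Omega \to \Omega, \qquad T(\xi) = T_{k(\xi)}(\xi).
\]
By \eqref{eq:Tk}, $m(T_k(\xi)) = \cO(1/r_k)$. So $k(\xi) \le k_{\max}$ for some $k_{\max} = \cO(\ln \frac{1}{\mu})$ with $r_{k_{\max}} = \cO(1)$. Sums over $k$ run from $1$ to $k_{\max}$, thus $\sum_k r_k^a = \cO(1)$ for each $a > 0$. Also, by \eqref{eq:Tk},
\begin{equation}
k(\xi) = k \quad \Longrightarrow \quad s = \cO \big( \mu \lambda^{-k} \big).
\label{eq:sBound}
\end{equation}

\subsection{Images of curves}

Let $L = 1 + \sup_k |A^{k-1} w_0|/h_k$. A {\em standard curve} is a $C^2$ map $\sigma : I \to \Omega$, defined on an interval $I \subset (0,1]$, such that
\[
v(\sigma(t)) = t, \qquad |\sigma'| \le L, \qquad |\sigma''| \le 1.
\]
By \eqref{eq:dominant}, all segments in $\Omega$ parallel to $e$ are standard. One of these is $\sigma_*(t) = (1-t) e$.

\begin{lemma}
Let $\mu > 0$ be small and $\sigma : I \to \Omega$ be standard. Each set $I_k = \{ t \in I \mid k(\sigma(t)) = k \}$ is an interval, possibly empty. The map $t \mapsto t' = v(T(\sigma(t)))$ takes $I_k$ diffeomorphically onto an interval $I_k'$, and $\sigma_k(t') = T(\sigma(t))$ is a standard curve on $I_k'$. Let $J_k(t') = |dt/dt'|$.
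\begin{enumerate}
\item[(a)] The function $J_k$ is monotone, $\|J_k\|_{C^1} \le C r_k^2$, and $|I_k'| \sup J_k \le C |I_k|$.
\item[(b)] Let $\tilde{\sigma} : I \to \Omega$ be standard, with $\|\sigma - \tilde{\sigma}\|_{C^1} = \eta$. Then $|I_k' \triangle \tilde{I}_k'| \le C \lambda^k \eta$, and on $I_k' \cap \tilde{I}_k'$ we have $\|\sigma_k - \tilde{\sigma}_k\|_{C^1} \le C \lambda^k \eta$ and $|J_k - \tilde{J}_k| \le C r_k^2 \lambda^k \eta$.
\end{enumerate}
\label{le:curves}
\end{lemma}

\begin{proof}
We parametrise by $s = \sqrt{\mu t}$, which removes the singularity.

\myStep{1}{Describe the branches.}
The curve $u(s) = u^* + \mu \sigma(s^2/\mu)$ has $u' = 2 s \sigma' = \cO(\sqrt{\mu})$ and $u'' = 2 \sigma' + 4 t \sigma'' = \cO(1)$. So $P(u(s)) = G(u(s)) + s w(s,z(s))$ has first derivative $w_0 + \cO(\sqrt{\mu})$ and bounded second derivative. By \eqref{eq:Gk}, the curve $Y_k(s) = \mu T_k(\sigma(s^2/\mu))$ satisfies
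\begin{equation}
Y_k' = A^{k-1} w_0 + \cO \big( \sqrt{\mu} \lambda^k \big), \qquad Y_k'' = \cO \big( \lambda^k \big).
\label{eq:Yk}
\end{equation}
Thus $V_k(s) = 1 - m(Y_k(s))/\mu$ is decreasing, with $|V_k'| \asymp \lambda^k/\mu$. The set $E_k$ on which $V_i > 0$ for some $i \le k$ is therefore an initial subinterval of the range of $s$. The set $I_k$ corresponds to the interval $E_k \setminus E_{k-1}$, on which $t' = V_k(s)$ and
\begin{equation}
\sigma_k'(t') = -\frac{Y_k'(s)}{m(Y_k'(s))}, \qquad J_k(t') = \frac{2 s}{m(Y_k'(s))}.
\label{eq:slope}
\end{equation}
By \eqref{eq:Yk}, $|\sigma_k'| \le L - 1 + \cO(\sqrt{\mu})$ and $\sigma_k'' = \cO(\mu \lambda^{-k}) = \cO(\sqrt{\mu})$. So $\sigma_k$ is standard.

\myStep{2}{Estimate the Jacobian.}
By \eqref{eq:sBound} and \eqref{eq:slope}, $J_k = \cO(r_k^2)$. The derivative of $J_k$ with respect to $s$ is $(2 + \cO(\sqrt{\mu}))/m(Y_k') > 0$, so $J_k$ is monotone and $dJ_k/dt' = \cO(r_k^2)$. If $s_1 \le s_2$ are the endpoints of $E_k \setminus E_{k-1}$, then $\sup J_k = \cO(s_2 \lambda^{-k})$, $|I_k'| = \cO(\lambda^k (s_2-s_1)/\mu)$, and $|I_k| \ge s_2 (s_2-s_1)/\mu$. This proves (a).

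\myStep{3}{Compare two curves.}
At equal values of $s$, we have $u - \tilde{u} = \cO(\mu \eta)$ and $u' - \tilde{u}' = \cO(\sqrt{\mu} \eta)$. The same bounds hold after applying $P$, because the two curves have the same factor $s$ in \eqref{eq:P}. So, for all $k \le k_{\max}$,
\begin{equation}
Y_k - \tilde{Y}_k = \cO \big( \mu \lambda^k \eta \big), \qquad
Y_k' - \tilde{Y}_k' = \cO \big( \sqrt{\mu} \lambda^k \eta \big), \qquad
V_k - \tilde{V}_k = \cO \big( \lambda^k \eta \big).
\label{eq:diff}
\end{equation}
As $|V_i'| \asymp \lambda^i/\mu$, the initial intervals $\{V_i > 0\}$ and $\{\tilde{V}_i > 0\}$ differ in length by $\cO(\mu \eta)$. Taking the longest over $i \le k$, the same is true of $E_k$ and $\tilde{E}_k$. Applying $V_k$ and $\tilde{V}_k$ gives $|I_k' \triangle \tilde{I}_k'| = \cO(\lambda^k \eta)$. Similarly, $V_k(s) = \tilde{V}_k(\tilde{s})$ implies $s - \tilde{s} = \cO(\mu \eta)$. So at equal values of $t'$, \eqref{eq:Yk}--\eqref{eq:diff} give
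\[
\sigma_k - \tilde{\sigma}_k = \cO \big( \lambda^k \eta \big), \qquad
\sigma_k' - \tilde{\sigma}_k' = \cO \big( \sqrt{\mu} \eta \big), \qquad
J_k - \tilde{J}_k = \cO \big( \mu \lambda^{-k} \eta \big).
\]
Since $\sqrt{\mu} = \cO(\lambda^k)$ and $\mu \lambda^{-k} = r_k^2 \lambda^k$, this proves (b).
\end{proof}

\subsection{The limit map}
\label{sub:limit}

Recall \eqref{eq:g}. We call an index $j$ {\em stable} if
\begin{equation}
\frac{\lambda}{\sqrt{1-\lambda}} < c_j < \frac{2}{\sqrt{3}}.
\label{eq:stable}
\end{equation}
If $\lambda > \frac23$, the lower bound exceeds the upper bound, and we call every $c > 0$ {\em regular}. If $\lambda \le \frac23$, we call $c$ regular if no $c_j$ equals either bound.

It suffices to prove the conclusions of Theorems \ref{th:chaos} and \ref{th:adding} for all sufficiently small members of a sequence $\mu \to 0$ for which
\begin{equation}
\frac{h \lambda^{k_0}}{\sqrt{\mu}} \to c, \qquad \text{where $k_0 = k_0(\mu) \in \mathbb{Z}$ and $c$ is regular}.
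\label{eq:seq}
\end{equation}
Indeed, given a sequence of counterexamples tending to zero, choose $k_0$ so that $h \lambda^{k_0}/\sqrt{\mu} \in [\lambda,1)$, and pass to a convergent subsequence. At $\mu = \mu_k^\pm$ the quantity $h \lambda^k/\sqrt{\mu}$ equals the bounds in \eqref{eq:stable}. So the condition involving $\ee$ makes the limit regular, and for small $\mu$ we have $\mu \in W_k$ if and only if $k - k_0$ is stable.

From here to the end of \S\ref{sec:attractor}, $\mu$ belongs to a fixed sequence satisfying \eqref{eq:seq}, and constants may depend on $c$. Note that $r_{k_0+j} \asymp \lambda^{-j}$, and that $k_{\max} - k_0$ is bounded above.

\begin{lemma}
Fix $j \in \mathbb{Z}$ and $\ee > 0$, and let $k = k_0 + j$.
\begin{enumerate}
\item[(a)] As $\mu \to 0$, $T_k \to \sigma_* \circ g_j \circ v$ uniformly on $\Omega$, and in $C^1$ on $\Omega \cap \{ v \ge \ee \}$.
\item[(b)] For small $\mu$, $k(\xi) = k$ implies $\lambda - \ee < c_j \sqrt{v(\xi)} < 1 + \ee$, while $\lambda + \ee \le c_j \sqrt{v(\xi)} \le 1 - \ee$ implies $k(\xi) = k$.
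\end{enumerate}
\label{le:conv}
\end{lemma}

\begin{proof}
By \eqref{eq:dominant}, $A^{k-1} w_0/\sqrt{\mu} \to c_j e$, so (a) follows from \eqref{eq:Tk}. The first part of (b) follows from (a) for $j$ and $j-1$. In the second part $v$ is bounded away from zero, so $m(T_i(\xi)) = h_i \sqrt{v/\mu} \, (1 + \cO(\sqrt{\mu}))$ uniformly in $i \le k$. The sequence $h_i$ is positive and eventually decreases to zero, so $h_i \ge h_{k-1}$ for all $i < k$ once $k$ is large. Hence $m(T_i(\xi)) > 1$ for $i < k$, and $m(T_k(\xi)) < 1$.
\end{proof}

The fixed point $t_j$ of $g_j$ satisfies $c_j = (1-t_j)/\sqrt{t_j}$ and $|g_j'(t_j)| = (1-t_j)/(2 t_j)$. If $j$ is stable, then $\frac13 < t_j < 1 - \lambda$, so $t_j$ is attracting and belongs to $\inte D_j$. In this case let $B_j$ be the open set of points whose orbits under $g$ stay in $\inte D_j$ and converge to $t_j$.

To treat the periodic and chaotic cases together, we remove the sinks by altering $g$ on a set $H \subset \bigcup B_j$, which will be a finite union of disjoint non-degenerate compact intervals. The altered map $\hat{g}$ equals $g$ outside $H$. On each component of $H$ it is a {\em zigzag}: a continuous function that vanishes at both endpoints and consists of finitely many linear pieces, each onto $[0,1-\lambda]$. (To keep orbits in $(0,1]$ we reset its value to $1-\lambda$ at its zeros, which affects no integral.) A {\em lap} of $\hat{g}$ is a pair $(D,f)$, where either $D$ is the closure of a component of $D_j \setminus H$ and $f = g_j$, or $f : D \to [0,1-\lambda]$ is a linear piece of a zigzag.

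For a bounded function $\psi$ on $(0,1]$, let $|\psi|_\rw = \sup_I |\int_I \psi \, dt|$, with the supremum over all subintervals. The next lemma is proved in Appendix \ref{app:limit}.

\begin{lemma}
If $c$ is regular, then $H$ and $\hat{g}$ can be chosen with the following properties.
\begin{enumerate}
\item[(a)] For each stable $j$, $t_j \in \inte H$. If no index is stable, then $H$ is empty.
\item[(b)] There exist $\theta < 1$ and a continuous function $\rho : [0,1] \to (0,\infty)$ such that
\begin{equation}
\sum_{\text{\rm laps } (D,f) \text{ \rm with } t \in D} |f'(t)|^{-1/2} \rho(f(t)) \le \theta \rho(t), \qquad \text{for all $t \in [0,1]$}.
\label{eq:weight}
\end{equation}
\item[(c)] The map $\hat{g}$ has a unique absolutely continuous invariant probability measure $\nu_c$, whose density is positive almost everywhere on $(0,1-\lambda)$. There exist $b_n \to 0$ such that $|\nu_c(\psi)| \le C |\psi|_\rw$ and $|\psi \circ \hat{g}^n - \nu_c(\psi)|_\rw \le b_n |\psi|_\rw$ for all bounded Borel $\psi$.
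\end{enumerate}
\label{le:limit}
\end{lemma}

We alter $T$ in the same way: let $\hat{T}(\xi) = \sigma_*(\hat{g}(v(\xi)))$ if $v(\xi) \in H$, and $\hat{T}(\xi) = T(\xi)$ otherwise.

\section{Calculations for the attractor}
\label{sec:attractor}

\subsection{Norms}

For a bounded Borel function $\varphi$ on $\Omega$, define
\[
|\varphi|_\rw = \sup_\sigma \left| \int_I \varphi \circ \sigma \right|, \qquad
|\varphi|_\parallel = \sup_\sigma \frac{\left| \int_I \varphi \circ \sigma \right|}{\rho(I) |I|^{1/2}}, \qquad
|\varphi|_\perp = \sup_{\sigma \ne \tilde{\sigma}} \frac{\left| \int_I (\varphi \circ \sigma - \varphi \circ \tilde{\sigma}) \right|}{\|\sigma - \tilde{\sigma}\|_{C^1}^{1/2}}.
\]
The suprema are over standard curves $\sigma, \tilde{\sigma} : I \to \Omega$ on all non-degenerate intervals $I$, and $\rho(I) = \sup_I \rho$. Let $\|\varphi\| = |\varphi|_\parallel + |\varphi|_\perp$. Then $|\varphi|_\rw \le C \|\varphi\|$, and Lipschitz functions have finite norm.

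\begin{lemma}
Let $\sigma$ and $\tilde{\sigma}$ be standard curves on $I$ and $\tilde{I}$. Let $f$ and $\tilde{f}$ be functions on these intervals whose absolute values and Lipschitz constants are at most $M$. Suppose $|I \triangle \tilde{I}| \le \eta$, and that $\|\sigma - \tilde{\sigma}\|_{C^1} \le \eta$ and $|f - \tilde{f}| \le M \eta$ on $I \cap \tilde{I}$. Then
\[
\left| \int_I f \, \varphi \circ \sigma - \int_{\tilde{I}} \tilde{f} \, \varphi \circ \tilde{\sigma} \right| \le C M \eta^{1/2} \|\varphi\|.
\]
\label{le:match}
\end{lemma}

\begin{proof}
Integration by parts gives
\begin{equation}
\left| \int_I f \psi \right| \le \big( \sup |f| + {\rm Var}(f) \big) \sup_{I' \subset I} \left| \int_{I'} \psi \right|,
\label{eq:parts}
\end{equation}
where $I'$ ranges over intervals. This settles the case $\eta \ge 1$. It also bounds by $C M \eta^{1/2} \|\varphi\|$ the integrals over $I \triangle \tilde{I}$, and the integral of $f (\varphi \circ \sigma - \varphi \circ \tilde{\sigma})$ over $I \cap \tilde{I}$. What remains is the integral of $(f - \tilde{f}) \, \varphi \circ \tilde{\sigma}$ over $I \cap \tilde{I}$. Divide this interval into at most $2/\eta$ pieces of length at most $\eta$. By \eqref{eq:parts}, each piece contributes at most $C M \eta^{3/2} |\varphi|_\parallel$.
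\end{proof}

If $\varphi_0$ is Lipschitz on $\Omega$, then \eqref{eq:parts} and Lemma \ref{le:match}, with $f = \varphi_0 \circ \sigma$ and $\tilde{f} = \varphi_0 \circ \tilde{\sigma}$, give
\begin{equation}
\|\varphi_0 \varphi\| \le C \big( \sup |\varphi_0| + {\rm Lip}(\varphi_0) \big) \|\varphi\|.
\label{eq:product}
\end{equation}

\subsection{Exponential loss of memory}

\begin{lemma}
There exists $\theta_1 < 1$ such that, for small $\mu$, all $\varphi$ of finite norm, and all standard curves $\sigma : I \to \Omega$,
\begin{align}
\|\varphi \circ \hat{T}\| &\le \theta_1 \|\varphi\| + C |\varphi|_\rw \,, \label{eq:LY} \\
\left| \int_I \varphi \circ \hat{T} \circ \sigma - \int_I \varphi \circ \sigma_* \circ \hat{g} \right| &\le o(1) \|\varphi\|, \label{eq:close}
\end{align}
where $o(1) \to 0$ as $\mu \to 0$, uniformly in $\varphi$ and $\sigma$.
\label{le:oneStep}
\end{lemma}

\begin{proof}
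On $I \cap H$ we have $\hat{T} \circ \sigma = \sigma_* \circ \hat{g}$. So this set contributes nothing to \eqref{eq:close} or to $|\varphi \circ \hat{T}|_\perp$. The set $I \setminus H$ has boundedly many components, so in Steps 1 and 2 we may assume that $I$ is disjoint from $H$. Then
\begin{equation}
\int_I \varphi \circ \hat{T} \circ \sigma = \sum_k \int_{I_k'} J_k \, \varphi \circ \sigma_k \,.
\label{eq:sum}
\end{equation}

\myStep{1}{Compare nearby curves.}
Apply Lemma \ref{le:match} to each term of \eqref{eq:sum}, using Lemma \ref{le:curves}. This gives
\begin{equation}
|\varphi \circ \hat{T}|_\perp \le C \sum_k r_k^2 \lambda^{k/2} \|\varphi\| = C \mu^{1/4} \sum_k r_k^{3/2} \|\varphi\| \le C \mu^{1/4} \|\varphi\|.
\label{eq:perp}
\end{equation}

\myStep{2}{Compare with the limit map.}
The counterpart of \eqref{eq:sum} for $g$ is
\[
\int_I \varphi \circ \sigma_* \circ g = \sum_j \int_{g_j(I \cap D_j)} \frac{2 (1-t')}{c_j^2} \, \varphi(\sigma_*(t')) \, dt'.
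\]
Pair the index $j$ with $k = k_0 + j$, and fix a large integer $j_0$. By \eqref{eq:parts}, the terms with $j < -j_0$ contribute at most $C \lambda^{2 j_0} |\varphi|_\rw$ to each sum. There are boundedly many other terms. For each of them, Lemma \ref{le:conv} shows that the intervals, the curves (in $C^1$), and the Jacobians in the two sums differ by $o(1)$, uniformly in $\sigma$. By Lemma \ref{le:match} the paired terms differ by $o(1) \|\varphi\|$. As $j_0$ is arbitrary, this proves \eqref{eq:close}.

\myStep{3}{Treat short curves.}
Fix $\theta' \in (\theta,1)$. We claim there exists $\eta_0 > 0$ such that
\begin{equation}
\left| \int_I \varphi \circ \hat{T} \circ \sigma \right| \le \theta' \rho(I) |I|^{1/2} |\varphi|_\parallel \,, \qquad \text{whenever $|I| \le \eta_0$ and $\mu \le \eta_0$}.
\label{eq:short}
\end{equation}
If not, there is a sequence of counterexamples in which $\mu \to 0$ and $I$ shrinks to a point $t \in [0,1]$. Eventually $I \setminus H$ is an interval, possibly empty, to which we apply \eqref{eq:sum}. Since $J_k$ is positive and monotone, the second mean value theorem bounds the $k^{\rm th}$ term by
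\[
(\sup J_k) \, \rho(I_k') |I_k'|^{1/2} |\varphi|_\parallel \,.
\]
By Lemma \ref{le:curves}(a) this is at most $C r_k |I|^{1/2} |\varphi|_\parallel$. So the terms with $k - k_0 < -j_0$ total at most $C \lambda^{j_0} |I|^{1/2} |\varphi|_\parallel$. By Lemma \ref{le:conv}, a term with fixed $j = k - k_0$ is eventually absent unless $t$ belongs to a lap $(D,g_j)$. In that case it is at most
\[
\big( |g_j'(t)|^{-1/2} \rho(g_j(t)) + o(1) \big) |I|^{1/2} |\varphi|_\parallel \,.
\]
A linear change of variables gives the corresponding bound for each zigzag lap containing $t$. By \eqref{eq:weight}, the total is at most $(\theta \rho(t) + C \lambda^{j_0} + o(1)) |I|^{1/2} |\varphi|_\parallel$. For large $j_0$ this is a contradiction, which proves \eqref{eq:short}.

\myStep{4}{Combine the estimates.}
We have $|\varphi \circ \hat{T}|_\rw \le C |\varphi|_\rw$, because $\sum_k r_k^2 = \cO(1)$ and there are finitely many zigzag laps. Using this for $|I| > \eta_0$, and \eqref{eq:short} otherwise, gives $|\varphi \circ \hat{T}|_\parallel \le \theta' |\varphi|_\parallel + C |\varphi|_\rw$. Adding \eqref{eq:perp} gives \eqref{eq:LY}.
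\end{proof}

\begin{proposition}
There exists $\theta_2 < 1$ such that the following holds for small $\mu$. For each $\varphi$ of finite norm there is a number $\hat{\nu}(\varphi)$ with
\begin{equation}
\|\varphi \circ \hat{T}^n - \hat{\nu}(\varphi)\| \le C \theta_2^n \|\varphi\| \quad \text{for all $n \ge 0$}, \qquad
|\hat{\nu}(\varphi) - \nu_c(\varphi \circ \sigma_*)| \le o(1) \|\varphi\|.
\label{eq:gap}
\end{equation}
\label{pr:gap}
\end{proposition}

\begin{proof}
Let $a_0 = \nu_c(\varphi \circ \sigma_*)$ and $\varphi_n = \varphi \circ \hat{T}^n - a_0$. Then $|a_0| \le C \|\varphi\|$, and $\|\varphi_n\| \le C^{n+1} \|\varphi\|$ by \eqref{eq:LY}. For $n \ge 1$ and any standard curve $\sigma$,
\begin{align*}
\varphi_n \circ \sigma &= \varphi_0 \circ \sigma_* \circ \hat{g}^n + \big( \varphi_n \circ \sigma - \varphi_{n-1} \circ \sigma_* \circ \hat{g} \big) \\
&\quad + \sum_{i=1}^{n-1} \big( \varphi_i \circ \sigma_* - \varphi_{i-1} \circ \sigma_* \circ \hat{g} \big) \circ \hat{g}^{n-i}.
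\end{align*}
The first term is controlled by Lemma \ref{le:limit}(c), since $\nu_c(\varphi_0 \circ \sigma_*) = 0$. Each bracket is controlled by \eqref{eq:close}, and composition with a power of $\hat{g}$ is bounded for $|\cdot|_\rw$ by Lemma \ref{le:limit}(c). So $|\varphi_n|_\rw \le (C b_n + o(1)) \|\varphi\|$ for each fixed $n$, where we may assume $b_0 \ge 1$. Iterating \eqref{eq:LY} now gives, for each fixed $N$,
\[
\|\varphi_N\| \le C \Big( \theta_1^N + \sum_{n=0}^{N-1} \theta_1^{N-1-n} b_n + o(1) \Big) \|\varphi\|,
\]
with $C$ independent of $N$. Given $\ee \in (0,\frac12]$, we can therefore fix $N$ so that $\|\varphi_N\| \le \ee \|\varphi\|$ for all small $\mu$ and all $\varphi$.

Now repeat the argument with $\varphi_N$ in place of $\varphi$, and so on. We obtain constants $a_i$ with $|a_i| \le C \ee^i \|\varphi\|$ and $\|\varphi \circ \hat{T}^{lN} - \sum_{i<l} a_i\| \le \ee^l \|\varphi\|$. So $\varphi \circ \hat{T}^n$ converges to the constant $\hat{\nu}(\varphi) = \sum_i a_i$, and $|\hat{\nu}(\varphi) - a_0| \le C \ee \|\varphi\|$. The choice $\ee = \frac12$ gives the first bound in \eqref{eq:gap}. The second holds because $\ee$ is arbitrary.
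\end{proof}

In particular $\int_0^1 \varphi \circ \hat{T}^n \circ \sigma_* \to \hat{\nu}(\varphi)$ for Lipschitz $\varphi$. So the images of Lebesgue measure under $\hat{T}^n \circ \sigma_*$ converge weakly to a probability measure on $\overline{\Omega}$, which we also denote by $\hat{\nu}$. If $\varphi$ is bounded, has finite norm, and is continuous $\hat{\nu}$-almost everywhere, then weak convergence gives $\int \varphi \, d\hat{\nu} = \hat{\nu}(\varphi)$, and hence
\begin{equation}
\left| \int \varphi \, d\hat{\nu} \right| \le C \|\varphi\|.
\label{eq:nuBound}
\end{equation}

\begin{lemma}
For small $\mu$ and Lebesgue-almost every $\xi \in \Omega$, the orbit of $\xi$ under $\hat{T}$ is equidistributed with respect to $\hat{\nu}$, and its distance to the support of $\hat{\nu}$ tends to zero.
\label{le:typical}
\end{lemma}

\begin{proof}
Let $\sigma : I \to \Omega$ be standard, and $\varphi$ be Lipschitz with $\hat{\nu}(\varphi) = 0$. By \eqref{eq:gap}, composition with $\hat{T}^i$ is bounded for $\|\cdot\|$, uniformly in $i$. So \eqref{eq:product} and \eqref{eq:gap} give
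\[
\left| \int_I (\varphi \circ \hat{T}^i \circ \sigma) (\varphi \circ \hat{T}^{i+n} \circ \sigma) \right| \le C \| \varphi \cdot (\varphi \circ \hat{T}^n) \| \le C_\varphi \theta_2^n.
\]
Thus the average $\frac{1}{n} \sum_{i<n} \varphi \circ \hat{T}^i \circ \sigma$ has squared $L^2$-norm $\cO(1/n)$. It therefore tends to zero almost everywhere along perfect squares $n$, and so along all $n$ because $\varphi$ is bounded. Using a countable dense family of Lipschitz functions, we obtain equidistribution for almost every point of $\sigma$.

Next let $\varphi$ be the distance to the support of $\hat{\nu}$. Then $\sum_n \int_I \varphi \circ \hat{T}^n \circ \sigma < \infty$ by \eqref{eq:gap}, so $\varphi \circ \hat{T}^n \circ \sigma \to 0$ almost everywhere. Finally, apply Fubini's theorem to the segments of $\Omega$ parallel to $e$.
\end{proof}

\subsection{Main arguments for chaos and period-adding}

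Every orbit from $U$ enters $u^* + \mu \Omega$, and preimages of null sets are null. So it suffices to determine the fate of almost every point of $\Omega$.

\begin{proof}[Proof of Theorems \ref{th:chaos}, \ref{th:adding}(a), and \ref{th:stats}]
By \S\ref{sub:limit} we may assume \eqref{eq:seq} with no stable index. Then $\hat{g} = g$ and $\hat{T} = T$. Fix a small $\mu$. In Step 1, constants may depend on $\mu$.

\myStep{1}{Show that the discontinuities have measure zero.}
Let $f$ be either $1 - m \circ T_k$, where $k \le k_{\max}$, or $v - t_0$, where $t_0 \in [0,1]$. Then $f$ extends continuously to $\overline{\Omega}$. By \eqref{eq:Yk} and \eqref{eq:diff}, $f$ is monotone along standard curves with derivative bounded away from zero, and $|f \circ \sigma - f \circ \tilde{\sigma}| \le C \|\sigma - \tilde{\sigma}\|_{C^1}$. So $\varphi = \max(0, 1 - |f|/\eta)$ satisfies
\[
\int_I \varphi \circ \sigma \le C \min(\eta,|I|), \qquad
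\int_I |\varphi \circ \sigma - \varphi \circ \tilde{\sigma}| \le C \min \big( \eta, \|\sigma - \tilde{\sigma}\|_{C^1} \big).
\]
Hence $\|\varphi\| \le C \eta^{1/2}$. Letting $\eta \to 0$ in \eqref{eq:nuBound} gives $\hat{\nu}(\{f = 0\}) = 0$. Therefore $\hat{\nu}$ is non-atomic, $\hat{\nu}(\Omega) = 1$, and $k(\xi)$ and $T$ are continuous $\hat{\nu}$-almost everywhere. It follows that the weak limit $\hat{\nu}$ is invariant under $T$, and that every iterate of $T$ is continuous $\hat{\nu}$-almost everywhere.

\myStep{2}{Verify mixing.}
For Lipschitz $\varphi$ and $\psi$, apply \eqref{eq:nuBound} to $\varphi \cdot (\psi \circ T^n - \hat{\nu}(\psi))$. By \eqref{eq:product} and \eqref{eq:gap},
\[
\left| \int \varphi \cdot (\psi \circ T^n) \, d\hat{\nu} - \hat{\nu}(\varphi) \hat{\nu}(\psi) \right| \le C_{\varphi,\psi} \, \theta_2^n.
\]
In particular, $\hat{\nu}$ is ergodic.

\myStep{3}{Return to the Poincar\'e map.}
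Define $\nu$ by
\[
\int \varphi \, d\nu = \frac{\int \sum_{i=0}^{k(\xi)-1} \varphi \big( P^i(u^* + \mu \xi) \big) \, d\hat{\nu}(\xi)}{\int k(\xi) \, d\hat{\nu}(\xi)}.
\]
This measure is $P$-invariant, ergodic, and non-atomic. Its normalised restriction to $x > 0$ is the image of $\hat{\nu}$ under $\xi \mapsto u^* + \mu \xi$. So Step 2 gives property (iii) of Definition \ref{df:chaos}, and the second bound in \eqref{eq:gap}, applied to Lipschitz functions of $v$, gives Theorem \ref{th:stats}.

For continuous $\varphi$, both integrands above are bounded and continuous $\hat{\nu}$-almost everywhere. So Lemma \ref{le:typical} gives the convergence of time averages in (i), which implies that the $\omega$-limit set contains the support of $\nu$. Conversely, this support is forward invariant under the continuous map $P$, the impacts approach it by Lemma \ref{le:typical}, and impacts are at most $k_{\max}$ iterations apart. So the whole orbit approaches it, which proves (i).

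\myStep{4}{Verify expansion.}
For small $\mu$, on every branch of every standard curve we have $J_k(t')^{1/2} \rho(t') \le \theta' \rho(t)$. For $k - k_0 < -j_0$, with $j_0$ large, this holds because $J_k \le C r_k^2$. For the boundedly many other branches it follows from Lemma \ref{le:conv} and \eqref{eq:weight}. Thus $T$ stretches the length element $\rho(v)^{-2} |dv|$ along standard curves by a factor of at least $(\theta')^{-2}$.

Now take an orbit from $U$ that avoids $x = 0$. Along it $\rD P$ is invertible and return times are locally constant. It has an impact in the interior of $u^* + \mu \Omega$, where $e$ is tangent to a standard curve. The images of this vector grow geometrically from one impact to the next. By \eqref{eq:Tk} they shrink by at most a bounded factor between impacts. Since $k(\xi) \le k_{\max}$, this proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:adding}(b)]
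We may assume \eqref{eq:seq} with at least one stable index. For each stable $j$, the map $\sigma_* \circ g_j \circ v$ fixes $\sigma_*(t_j) \in \inte \Omega$, with multipliers $g_j'(t_j)$ and $0$. So, in a suitable norm, it contracts a small closed ball about this point into its interior. By Lemma \ref{le:conv}, for small $\mu$ we have $T = T_{k_0+j}$ on this ball, and $T$ also contracts it into itself. The fixed point of $T$ in the ball is an asymptotically stable $(k_0+j)$-loop MPS.

The set $H \cap B_j$ is compact. Its iterates under $g$ stay in $\inte D_j$ and converge uniformly to $t_j$. Applying Lemma \ref{le:conv} a fixed finite number of times shows that, for small $\mu$, every $\xi \in \Omega$ with $v(\xi) \in H \cap B_j$ enters the ball under $T$.

By Lemma \ref{le:limit}, $\nu_c(\inte H) > 0$. So $\hat{\nu}(\{v \in \inte H\}) > 0$ for small $\mu$, by \eqref{eq:gap}. By Lemma \ref{le:typical}, almost every orbit of $\hat{T}$ reaches $\{v \in H\}$. Until it first does so it is an orbit of $T$. Hence almost every orbit of $T$ converges to one of the fixed points.
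\end{proof}

\section{Calculations for grazing with no local attractor}
\label{sec:escape}

\begin{proof}[Proof of Theorem \ref{th:escape}]
Let $U$ be the Euclidean ball of small radius $\ee$ about $0$, and let $0 < \mu < \ee$.

Suppose (a) holds. By compactness, $\max_{i<q} (A^i \xi)_1 \ge |\xi|/C$ for all $\xi$. Also $G^i(u) - u^* = A^i (u - u^*) + o(|u - u^*|)$ as $(u,\mu) \to 0$. So for $u$ near $0$, one of $u, G(u), \ldots, G^{q-1}(u)$ has $x \ge \mu > 0$. Thus every point of $U$ leads to an impact, and an impact in $U$ is followed by another within $q$ iterations.

Let $L = 1 + \max_{k \le q} |A^{k-1} w_0|/|h_k|$. By a {\em graph} we mean a $C^1$ curve $\sigma$ in $\mathbb{R}^d$, parametrised by its first component over a subinterval of $(0,\ee)$, with $|\sigma'| \le L$. If $\sigma$ meets $U$, it lies within $\cO(\ee)$ of $0$. For $k \le q$, the curve $Y_k(s) = G^{k-1}(P(\sigma(s^2)))$ then has $Y_k' = A^{k-1} w_0 + \cO(\sqrt{\ee})$. Since $h_k \ne 0$, the part of $Y_k$ whose first component $x'$ lies in $(0,\ee)$ is again a graph, and $|dx/dx'| = 2s/|m(Y_k')| \le C \sqrt{\ee}$.

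Let $E_0$ be the set of impacts in $U$, and $E_{n+1}$ be the set of points of $E_0$ whose next impact lies in $E_n$. Let $\beta_n$ be the supremum over graphs of the measure of $\sigma^{-1}(E_n)$. Summing over $k \le q$ gives $\beta_{n+1} \le C q \sqrt{\ee} \beta_n \le \beta_n/2$ for small $\ee$. Segments parallel to the $x$-axis are graphs, so $\bigcap_n E_n$ is null by Fubini's theorem. Every orbit that stays in $U$ meets this set, so the initial points of such orbits form a null set.

Suppose (b) holds. Apply Lemma \ref{le:cone} to $-w_0$, and take an orbit that stays in $U$. In the notation of \S\ref{sub:cone}, induction gives $-\Delta_n \in K'$, and $m(-\Delta_{n+1}) \ge \frac12 |h_1| \sqrt{x_n}$ whenever $x_n > 0$. For large $n$ we have $\bar{x}_n > 0$. So \eqref{eq:xn} gives $x_n > 0$ and $x_{n+1} \ge \frac12 |h_1| \sqrt{x_n} \ge 2 x_n$, if $\ee$ is small. This is impossible, so every orbit leaves $U$.
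\end{proof}

\begin{proof}[Proof of Corollary \ref{co:2d}]
Let $\lambda_1$ and $\lambda_2$ be the eigenvalues of $A$. The $(1,2)$-entry of $A^k$ is $a_{12} S_k$, where $S_k = \sum_{i=1}^k \lambda_1^{k-i} \lambda_2^{i-1}$. So by \eqref{eq:w0}, $h_k = \sqrt{2/\gamma} \, a_{12} \alpha \omega S_k$.

If $\tau > 2 \sqrt{\delta}$, then $\lambda_1 > \lambda_2 > 0$, $S_k > 0$, and $\lambda_1^{-k} S_k \to 1/(\lambda_1 - \lambda_2)$. According to the sign of $a_{12} \alpha$, we obtain Assumption \ref{ass:sign} with \eqref{eq:h2d}, or condition (b) of Theorem \ref{th:escape}. If $\tau \le -2 \sqrt{\delta}$, then both eigenvalues are negative and no $S_k$ is zero. As $a_{12} \ne 0$, Remark \ref{re:under} applies.

Finally let $\tau = 2 \sqrt{\delta} \cos \vartheta$ with $0 < \vartheta < \pi$, and let $q = \lfloor \pi/\vartheta \rfloor + 2$. Then $A$ is conjugate to a multiple of the rotation by $\vartheta$. Since $\vartheta < \pi < (q-1) \vartheta$, no $q$ consecutive iterates of a non-zero vector lie in a closed half-plane bounded by a line through $0$. Also $S_k = 0$ only if $k \vartheta \in \pi \mathbb{Z}$. For $k \le q$ we have $k \vartheta \le \pi + 2 \vartheta$, so this requires $\vartheta = \pi/p$ for an integer $p$, or $\vartheta = 2\pi/3$. These values are excluded, so condition (a) holds.
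\end{proof}

\section{Discussion}
\label{sec:conc}

We have shown that the three scenarios predicted from simplified maps describe almost every nearby orbit of the impacting system. Neither the higher-order terms nor additional degrees of freedom create further attractors. The reason is visible in \eqref{eq:weight}. Whenever a curve is cut by a discontinuity, one of the two pieces goes on to a very slow impact, where the square root stretches it strongly. Thus arbitrarily weak expansion on the other piece is enough to overcome the cutting, and this is why the proof reaches the sharp threshold $\lambda = \frac23$.

Some questions remain. For $\lambda \le \frac23$ we have not resolved the transition zones about $\mu_k^\pm$, where the fixed point of the limit map undergoes period-doubling or meets a discontinuity. We have shown that $\nu$ is physical, but have not studied its conditional measures on unstable manifolds. With several degrees of freedom there are open sets of systems to which neither Assumption \ref{ass:sign} nor Theorem \ref{th:escape} applies, for instance those with a positive leading multiplier for which $h_k$ changes sign. Finally, Goodman and Simpson \cite{GoSi26} observe apparently robust chaos near resonance in undamped and weakly damped oscillators. There no single multiplier dominates, so a different limit map would be needed.

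\appendix

\section{Derivation of the Poincar\'e map}
\label{app:map}

\begin{proof}[Proof of Lemma \ref{le:P}]
Let $P_{\rm virt}(y,z) = (\hat{x},\hat{z})$ be the point at which the solution of the ODEs through $(0,y,z)$ reaches $y = 0$, after a short positive or negative time. This map is $C^5$ because $\gamma \ne 0$. The time is $-y/F + \cO(y^2)$, so
\[
\hat{x} = -\frac{y^2}{2 F} + \cO(y^3), \qquad \hat{z} = z - \frac{y Z}{F} + \cO(y^2),
\]
with $F$ and $Z$ evaluated at $(0,0,z;\mu)$. Hence $\hat{x} = y^2 a(y,z;\mu)$, where $a$ is $C^3$ and $a(0,0;0) = \frac{1}{2 \gamma}$. The map $Q(y,z) = (y \sqrt{a}, \hat{z})$ is a $C^3$ local diffeomorphism with $Q(0,z) = (0,z)$. A virtual point $(x,z)$ represents an impact at $Q^{-1}(\sqrt{x},z)$. So for $x > 0$ we have $P(x,z) = E(\sqrt{x},z)$, where
\[
E = G \circ P_{\rm virt} \circ R \circ Q^{-1}.
\]
The function $E(s,z) - G(s^2,z)$ is $C^3$ and vanishes at $s = 0$, so equals $s \, w(s,z)$ for a $C^2$ function $w$. Differentiating with respect to $s$ at the origin, where $\partial y/\partial s = \sqrt{2 \gamma}$, gives \eqref{eq:w0}. The maps $G$ and $R$ are local diffeomorphisms, the latter because $\Phi > 0$, and so is $P_{\rm virt}$ away from $y = 0$. Thus $\rD P$ is invertible for $x \ne 0$.
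\end{proof}

\section{Additional calculations regarding the limit map}
\label{app:limit}

We use the following theorem of Rychlik \cite{Ry83}. Suppose an interval map $f$ is monotone and $C^1$ on each of countably many disjoint open intervals whose union has full measure. Suppose the function equal to $1/|f'|$ on these intervals, and to zero elsewhere, has bounded variation, and that $\inf |(f^n)'| > 1$ for some $n$. Then the transfer operator $\cL$ of $f$ is bounded and quasi-compact on the space BV of functions of bounded variation, and for some $q \ge 1$ the powers $\cL^{qn}$ converge in operator norm as $n \to \infty$.

\begin{proof}[Proof of Lemma \ref{le:limit}]
We find a metric in which $g$ expands except at points that are attracted to a sink, then adjust it to obtain $\rho$.

\myStep{1}{Locate the non-expanding points.}
Let $\rho_0(t) = (t(1-t))^{1/4}$. For $t \in \overline{D}_j \cap (0,1-\lambda]$, write $t' = g_j(t)$, $s = \sqrt{t}$, and $s' = \sqrt{t'}$. Since $|g_j'(t)| = (1-t')/(2t)$,
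\begin{equation}
|g_j'(t)|^{-1/2} \rho_0(t') = Q_j(t)^{1/4} \rho_0(t), \qquad \text{where } Q_j(t) = \frac{4 t t'}{(1-t)(1-t')}.
\label{eq:Q}
\end{equation}
We claim that if $Q_j(t) \ge 1$, then $j$ is stable and $t' \in B_j$.

Using $t' = 1 - c_j s$, the inequality $Q_j(t) \ge 1$ becomes $c_j (1 + 3 s^2) \le 4 s$, which forces $c_j \le 2/\sqrt{3}$. Also $c_j \ge \lambda/s \ge \lambda/\sqrt{1-\lambda}$. Since $c$ is regular, $j$ is stable.

The inequality $Q_j(t) \ge 1$ implies $s' > 0$, and can also be written as $s^2 + s'^2 + 3 (s s')^2 \ge 1$. It follows that
\[
s^2 + s s' + s'^2 > 1.
\]
This is immediate if $s s' < \frac13$. Otherwise the left-hand side is at least $3 s s' \ge 1$, and equality would require $s = s' = 1/\sqrt{3}$, that is, $c_j = 2/\sqrt{3}$. As $1 - s'^2 = c_j s$, we conclude that $s + s' > c_j$. The same inequality holds at $t_j$, because $t_j > \frac13$. The function $s + s' = s + \sqrt{1 - c_j s}$ is concave in $s$, so the inequality holds on the whole interval between $t$ and $t_j$. On this interval $g_j^2$ is increasing, and
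\[
g_j^2(s^2) - s^2 = (s' - s)(s + s' - c_j)
\]
has the sign of $t_j - s^2$. So, unless $t = t_j$, the even and the odd iterates of $t$ under $g_j$ each converge strictly monotonically to $t_j$. In either case $g_j^n(t) \in (0,1-\lambda)$ for all $n \ge 2$, which means that $g_j^n(t) \in \inte D_j$ for all $n \ge 1$. This proves the claim.

The set $\cN = \bigcup_j g_j(\{Q_j \ge 1\})$ is therefore a compact subset of $\bigcup B_j$. It contains $t_j$ for each stable $j$, since $Q_j(t_j) = |g_j'(t_j)|^{-2}$. We choose $H$ with $\cN \subset \inte H$ and $H \subset \bigcup B_j$. This gives (a).

\myStep{2}{Construct the weight.}
Let $\chi : [0,1] \to [0,1]$ be continuous, equal to $0$ on $\cN$, and equal to $1$ outside $\inte H$. Each function $Q_j^{1/4} \cdot (\chi \circ g_j)$ is continuous and less than $1$ on its compact domain, and $Q_j \to 0$ uniformly as $j \to -\infty$. So these functions have a common bound $\theta_0 < 1$. Fix $\theta_0 < \bar{\theta} < \theta < 1$, and on $[0,1-\lambda]$ let $\rho = \chi \rho_0 + \kappa$, where $\kappa > 0$.

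Suppose $t \in (0,1-\lambda]$ belongs to a lap of the form $(D,g_j)$. Then $\chi(t) = 1$. At most two such laps contain $t$, and if there are two, one of them maps $t$ to $0$, where $\rho_0$ vanishes. Also $|g_j'(t)| \ge \lambda/(2t)$. So by \eqref{eq:Q}, these laps contribute to \eqref{eq:weight} at most
\[
\theta_0 \rho_0(t) + 2 \kappa \sqrt{2t/\lambda} \le \bar{\theta} \rho_0(t),
\]
provided $\kappa$ is small. Now choose the zigzags so steep that each of their laps contributes at most $\bar{\theta} \kappa/2$. Then \eqref{eq:weight} holds on $[0,1-\lambda]$ with $\bar{\theta}$ in place of $\theta$.

The left-hand side of \eqref{eq:weight} involves only the values of $\rho$ on $[0,1-\lambda]$, and is bounded and upper semicontinuous on $[0,1]$. So we obtain (b) by extending $\rho$ to $[1-\lambda,1]$ as a linear function with a sufficiently large positive slope.

\myStep{3}{Show that every interval eventually covers $(0,1-\lambda)$.}
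By Step 2, every lap stretches the length element $\rho^{-2} dt$ by at least $\theta^{-2}$, and every zigzag lap stretches it by at least $4 \theta^{-2}$. Call a point a {\em zero} if some lap maps it to $0$. An open interval containing no zero lies in one lap, or in two adjacent zigzag laps. Its image is then an interval that is longer by a factor of at least $\theta^{-2}$. So every open interval has an iterate that contains a neighbourhood of a zero, and the next iterate contains $(0,\eta)$ for some $\eta > 0$. Any such interval $(0,\eta)$ contains a set $D_j$ that $\hat{g}$ maps onto $(0,1-\lambda]$. Hence all later iterates contain $(0,1-\lambda)$.

\myStep{4}{Apply Rychlik's theorem.}
On $D_j$, the function $1/|g_j'|$ is monotone and at most $2/c_j^2$, and these bounds are summable over the non-empty $D_j$. By (b), an iterate of $\hat{g}$ is uniformly expanding. So Rychlik's theorem applies to $\hat{g}$.

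A non-zero, non-negative function in BV is positive on some interval. If it is fixed by $\cL^q$, then by Step 3 it is positive almost everywhere on $(0,1-\lambda)$. Now let $f \in {\rm BV}$ have integral zero, and let $f_\infty = \lim \cL^{qn} f$. Since $\cL$ is positive and preserves integrals, the positive and negative parts of $f_\infty$ are fixed by $\cL^q$, and have equal integrals. They cannot both be positive on $(0,1-\lambda)$, so $f_\infty = 0$. Thus $\cL^n \to 0$ in operator norm on the functions with integral zero.

It follows that $f_* = \lim \cL^{qn} 1$ is fixed by $\cL$. It is the only invariant probability density, because BV is dense in $L^1$. Let $d\nu_c = f_* \, dt$. For any interval $I$,
\[
\int_I \big( \psi \circ \hat{g}^n - \nu_c(\psi) \big) = \int_0^1 \psi \, \cL^n \big( {\bf 1}_I - |I| f_* \big).
\]
The functions ${\bf 1}_I - |I| f_*$ have integral zero and are uniformly bounded in BV, so (c) follows from \eqref{eq:parts}.
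\end{proof}

{\footnotesize
\begin{thebibliography}{99}

\bibitem{DiBu08} M.~di Bernardo, C.J.~Budd, A.R.~Champneys, and P.~Kowalczyk.
{\em Piecewise-smooth Dynamical Systems. Theory and Applications.} Springer, 2008.

\bibitem{No91} A.B.~Nordmark.
Non-periodic motion caused by grazing incidence in an impact oscillator.
{\em J. Sound Vib.}, 145(2):279--297, 1991.

\bibitem{ChOt94} W.~Chin, E.~Ott, H.E.~Nusse, and C.~Grebogi.
Grazing bifurcations in impact oscillators.
{\em Phys. Rev. E}, 50(6):4427--4444, 1994.

\bibitem{NuOt94} H.E.~Nusse, E.~Ott, and J.A.~Yorke.
Border-collision bifurcations: An explanation for observed bifurcation phenomena.
{\em Phys. Rev. E}, 49:1073--1076, 1994.

\bibitem{FrNo97} M.H.~Fredriksson and A.B.~Nordmark.
Bifurcations caused by grazing incidence in many degrees of freedom impact oscillators.
{\em Proc. R. Soc. Lond. A}, 453:1261--1276, 1997.

\bibitem{No97} A.B.~Nordmark.
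Universal limit mapping in grazing bifurcations.
{\em Phys. Rev. E}, 55(1):266--270, 1997.

\bibitem{LiCh16} D.~Li, H.~Chen, and J.~Xie.
Statistical properties of the universal limit map of grazing bifurcations.
{\em J. Phys. A}, 49, 2016.

\bibitem{LiCh17} D.~Li, H.~Chen, J.~Xie, and J.~Zhang.
Sinai-Ruelle-Bowen measure for normal form map of grazing bifurcations of impact oscillators.
{\em J. Phys. A}, 50:385103, 2017.

\bibitem{MiLi19} P.~Miao, D.~Li, Y.~Yue, J.~Xie, and C.~Grebogi.
Chaotic attractor of the normal form map for grazing bifurcations of impact oscillators.
{\em Phys. D}, 398:164--170, 2019.

\bibitem{SiAv20} D.J.W.~Simpson, V.~Avrutin, and S.~Banerjee.
Nordmark map and the problem of large-amplitude chaos in impact oscillators.
{\em Phys. Rev. E}, 102:022211, 2020.

\bibitem{No01} A.B.~Nordmark.
Existence of periodic orbits in grazing bifurcations of impacting mechanical oscillators.
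{\em Nonlinearity}, 14:1517--1542, 2001.

\bibitem{SiGh26} D.J.W.~Simpson and I.~Ghosh.
Resonant grazing bifurcations revisited. arXiv:2602.22797, 2026.

\bibitem{Kr11} S.G.~Kryzhevich.
Smale horseshoe and grazing bifurcation in impact systems. arXiv:1106.4344, 2011.

\bibitem{DeLi08} M.F.~Demers and C.~Liverani.
Stability of statistical properties in two-dimensional piecewise hyperbolic maps.
{\em Trans. Amer. Math. Soc.}, 360:4777--4814, 2008.

\bibitem{KeLi99} G.~Keller and C.~Liverani.
Stability of the spectrum for transfer operators.
{\em Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)}, 28:141--152, 1999.

\bibitem{DeLo15} G.~Del Magno, J.~Lopes Dias, P.~Duarte, and J.P.~Gaiv\~ao.
Hyperbolic polygonal billiards close to 1-dimensional piecewise expanding maps. arXiv:1501.03697, 2015.

\bibitem{GoSi26} O.J.~Goodman and D.J.W.~Simpson.
Grazing bifurcations of linear impact oscillators in the zero damping limit. arXiv:2607.25229, 2026.

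\bibitem{Ry83} M.~Rychlik.
Bounded variation and invariant measures.
{\em Studia Math.}, 76:69--80, 1983.

\end{thebibliography}
}

\end{document}
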